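# A short proof that prime Legendrian knots realize every Chekanov number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melvin and Shrestha proved that for every $k\ge 0$ some prime Legendrian knot has exactly $k$ Chekanov polynomials. We give a short proof using explicit six-strand plats. A count of generators bounds the number of polynomials, and augmentations supported on two crossings attain the bound. Primality follows from two attempts to label the diagram by transpositions, one that succeeds and one that fails.

## 1. Introduction

Let $K$ be a Legendrian knot in $(\mathbb R^3,\ker(dz-y\,dx))$. Each graded $\mathbb Z/2$-augmentation of its Chekanov–Eliashberg algebra gives a linearized homology. The Poincaré polynomial of this homology is a *Chekanov polynomial* of $K$. The number $ch(K)$ of distinct such polynomials is a Legendrian isotopy invariant [Ch].

**Theorem 1** (Melvin–Shrestha [MS, Theorem 1.1]). *For every integer $k\ge0$ there is a prime Legendrian knot $K$ with $ch(K)=k$.*

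### Previous proofs

- Melvin and Shrestha use plats on $2n+2$ strands. They solve the augmentation equations by induction and compute a rank for every solution. A second induction shows that the rank takes $\lfloor 2n/3\rfloor+1$ values. Primality comes from an iterated tangle decomposition, innermost disk arguments, and Lickorish's theorem on sums of prime tangles.
- Sivek [Si, Corollary 5.2] obtains prime knots with *at least* $k$ polynomials as iterated Whitehead doubles. These are prime because they have genus one. The polynomials come from a doubling formula proved with his bordered Chekanov–Eliashberg algebra.
- Casey and Henry [CH, Theorem 3.2] obtain prime knots with *at least* $k$ polynomials, all associated with a single ruling. They compute with Morse complex sequences, using comparison theorems between these and augmentations. Their primality argument, suggested by Rutherford, uses a count of rulings that is multiplicative under connected sum and is at most one for two-bridge knots. It relies on Rutherford's HOMFLY theorem and on Ng's maximal representatives of two-bridge knots.

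### What is new

The contribution of this note is a simpler proof of Theorem 1. Trefoils handle $k=0,1$, and the following family handles all other cases.

**Theorem 2.** *In the six-strand braid group put $e=\sigma_2\sigma_4$ and $s=\sigma_3^2$. For $n\ge1$ let $K_n$ be the Legendrian plat closure of*
$$e\,s\,e^2\,(s\,e^6)^{n-1}.$$

*(a) $K_n$ is a knot of rotation number zero with exactly $n+1$ Chekanov polynomials, namely*
$$P_r(t)=r\,t^{-1}+(10n-8+2r)+(r+1)\,t,\qquad r=0,1,\dots,n.$$

*(b) $K_n$ is prime.*

The proof of (a) does not classify augmentations. It checks $n+1$ of them directly from the definition. The proof of (b) uses no tangles, rulings or knot polynomials. It is a four-row table in the symmetric groups $S_4$ and $S_3$, and the table is the same for all $n$.

Beyond the definitions and elementary facts about knot groups, we quote two theorems.

**Duality** (Sabloff [Sa2, Theorem 1.1]). *If $h_i$ is the dimension in degree $i$ of a linearized homology of a Legendrian knot, then $h_1=h_{-1}+1$.*

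**Bridge number** (Schubert [Sc]). *The bridge number satisfies $b(J_1\#J_2)=b(J_1)+b(J_2)-1$.*

Duality is needed only for the upper bound on $ch$, and we use it as [MS] and [CH] do. The front of $K_1$ is the left–right reflection of Melvin and Shrestha's front for the mirror of $8_{21}$. The half-disk sums in Section 2 appear in [Si, §2.2]. Comparing with two-bridge knots to prove primality has a precedent in [CH]. Labellings by permutations are classical [Fo].

## 2. The algebra of a plat

Draw a positive braid from left to right, with positions numbered from the top. Join positions $2i-1$ and $2i$ by a cusp at each end. This is the front of the *Legendrian plat closure*. At every crossing the descending strand passes over. A *strand* runs from a left cusp to a right cusp, and **we name each strand by its position at the left end**.

We recall the algebra in the form given by Ng [Ng]. A *Maslov potential* $\mu$ assigns integers to the strands so that, at each cusp, the upper strand has value one more than the lower. For a knot, one exists exactly when the rotation number is zero. The algebra is the free unital $\mathbb Z/2$-algebra on the crossings and right cusps. Right cusps have degree $1$. A crossing where strand $u$ descends across strand $v$ has degree $\mu(u)-\mu(v)$.

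The differential $\partial c$ counts embedded disks bounded by an upper and a lower path in the front, both running rightwards from a common left cusp to $c$. The paths may change strands only at convex corners, where the disk covers a single quadrant of a crossing. Each disk contributes the product of these corners, read counterclockwise from $c$. If $c$ is a right cusp, one adds $1$.

We count the disks by sweeping a vertical line from left to right. Suppose strand $u$ lies above strand $v$ on the line. Let $w_{uv}$ be the sum of the words of the partial disks that start at a left cusp and reach the line with upper path on $u$ and lower path on $v$. Initially $w_{12}=w_{34}=\dots=1$, and the other entries are $0$.

At a crossing $c$ where $u$ descends across $v$, the partial disks between $u$ and $v$ end. Thus
$$\partial c=w_{uv},\tag{1}$$
and the entry $w_{uv}$ is replaced by $w_{vu}=0$. All other partial disks continue along their strands. In addition, a lower path may turn from $u$ onto $v$, and an upper path may turn from $v$ onto $u$. So the only other changes are
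$$
\begin{aligned}
w_{gv}&\ \mapsto\ w_{gv}+w_{gu}\,c&&\text{for strands $g$ above $c$},\\
w_{ug}&\ \mapsto\ w_{ug}+c\,w_{vg}&&\text{for strands $g$ below $c$}.
\end{aligned}\tag{2}
$$
A right cusp with upper strand $u$ and lower strand $v$ has differential $1+w_{uv}$.

An *augmentation* is a unital algebra map $\varepsilon$ to $\mathbb Z/2$ that vanishes on generators of nonzero degree and satisfies $\varepsilon\partial=0$. To linearize, substitute $x+\varepsilon(x)$ for each generator $x$ in $\partial c$, and let $\partial^\varepsilon c$ be the linear part. This is a differential on the span of the generators. If its homology has dimensions $h_i$, the Chekanov polynomial of $\varepsilon$ is $\sum h_it^i$.

## 3. The polynomials: proof of Theorem 2(a)

Call the $n$ factors $s$ *clasps*. They separate the braid into *blocks*
$$B_0=e,\qquad B_1=e^2,\qquad B_2=\dots=B_n=e^6,$$
and the $i$th clasp lies between $B_{i-1}$ and $B_i$. Since $s$ and $e^2$ are pure braids, the order of the strands after each block and each clasp is
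$$1,\ 3,\ 2,\ 5,\ 4,\ 6.\tag{3}$$
The left cusps join the pairs $12,34,56$, and the right cusps join $13,25,46$. Hence $K_n$ is a knot, and $(\mu(1),\dots,\mu(6))=(3,2,2,1,1,0)$ is a Maslov potential.

Each $\sigma_2$ is a crossing of strands $2$ and $3$, and each $\sigma_4$ is a crossing of strands $4$ and $5$. These $12n-6$ crossings have degree $0$. The $i$th clasp consists of a crossing $p_i$ of degree $1$, where $2$ descends across $5$, followed by a crossing $q_i$ of degree $-1$, where $5$ descends across $2$. The remaining generators are the three right cusps.

### Every polynomial is some $P_r$

There are $n$ generators of degree $-1$, so any augmentation has $r:=h_{-1}\in\{0,\dots,n\}$. Duality gives $h_1=r+1$. The Euler characteristic is
$$h_0-h_1-h_{-1}=(12n-6)-(n+3)-n=10n-9.$$
Thus the polynomial is $P_r$. It remains to realize each value of $h_{-1}$.

### The augmentations

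Fix $r\in\{0,\dots,n\}$. Let $a$ be the last $\sigma_2$ of $B_r$. Let $z$ be the last $\sigma_4$ of $B_n$, which is the last crossing of the front. Let $\varepsilon$ send $a$ and $z$ to $1$ and all other generators to $0$.

By (3), strand $2$ descends across $3$ at $a$, and strand $4$ descends across $5$ at $z$. Rule (2) changes the values $\varepsilon(w_{uv})$ only at these two crossings, and it gives the following table.

| Position of the line | Pairs $uv$ with $\varepsilon(w_{uv})=1$ |
|---|---|
| left of $a$ | $12,\ 34,\ 56$ |
| between $a$ and $z$ | $12,\ 34,\ 56,\ 13,\ 24$ |
| right of $z$ | $12,\ 34,\ 56,\ 13,\ 24,\ 25,\ 35,\ 46$ |

The pairs of strands that cross are $\{2,3\}$, $\{4,5\}$ and $\{2,5\}$, and none appears in the first two rows. So no listed entry is ever erased at a crossing, and (1) gives $\varepsilon\partial c=0$ for every crossing $c$. The last row contains $13$, $25$ and $46$, so $\varepsilon\partial$ also vanishes on the right cusps. Hence $\varepsilon$ is an augmentation.

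### Their homology in degree $-1$

By (1), the differential of a degree $0$ crossing is the current entry for the pair $\{2,3\}$ or $\{4,5\}$. That entry starts at $0$, is reset to $0$ by each crossing of its own pair, and is unaffected by crossings of the other pair. So only the clasps can make it nonzero.

At a clasp the two entries in question are $w_{32}$ and $w_{54}$. By (2), the crossing $p_i$ changes neither, while $q_i$ adds $w_{35}q_i$ to $w_{32}$ and $q_iw_{24}$ to $w_{54}$. Let $x_i$ and $y_i$ be the first $\sigma_2$ and the first $\sigma_4$ of $B_i$, for $1\le i\le n$. Then
$$\partial x_i=w_{35}\,q_i,\qquad \partial y_i=q_i\,w_{24},$$
with the entries taken just left of $q_i$. All other degree $0$ generators have zero differential.

Since $\varepsilon(q_i)=0$, the linearizations are $\varepsilon(w_{35})q_i$ and $\varepsilon(w_{24})q_i$. The crossing $q_i$ lies to the right of $a$ exactly when $i>r$, so the table gives
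$$\partial^\varepsilon x_i=0,\qquad
\partial^\varepsilon y_i=\begin{cases}0&i\le r,\\ q_i&i>r.\end{cases}$$
There are no generators of degree $-2$. Hence the homology in degree $-1$ has basis $q_1,\dots,q_r$, and $\varepsilon$ has polynomial $P_r$. ∎

## 4. Primality: proof of Theorem 2(b)

An *$S_m$-labelling* of a knot is a homomorphism from its group to $S_m$ that sends meridians to transpositions.

**Lemma 3.** *A knot $K$ with bridge number at most $3$ is prime if it has a surjective $S_4$-labelling and fewer than $27$ $S_3$-labellings.*

*Proof.* The group of $K$ is nonabelian, so $K$ is nontrivial. Suppose $K=J_1\#J_2$ with both summands nontrivial. By Schubert's formula both have bridge number $2$, so each of their groups $\pi_1,\pi_2$ is generated by two meridians. The group of $K$ is the free product of $\pi_1$ and $\pi_2$ amalgamated along a common meridian $m$.

Let $G_i$ be the image of $\pi_i$ under the surjective $S_4$-labelling. It is generated by two transpositions that are conjugate in $G_i$. They cannot be disjoint, since they would then be distinct elements of an abelian group. So $G_i$ has order $2$ or is isomorphic to $S_3$. If one $G_i$ had order $2$, it would be generated by the image of $m$ and would lie in the other. The two could then not generate $S_4$. Hence both $\pi_i$ surject onto $S_3$, with $m$ going to a transposition.

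For each transposition $\tau\in S_3$, each $\pi_i$ therefore has at least three homomorphisms to $S_3$ with $m\mapsto\tau$. One has image $\langle\tau\rangle$, and two are surjections that differ by conjugation by $\tau$. Gluing along $m$ gives at least $3\cdot3^2=27$ $S_3$-labellings of $K$, a contradiction. ∎

A six-strand plat has bridge number at most $3$. By the Wirtinger presentation, its labellings are found as follows. Put transpositions $(\alpha,\alpha,\beta,\beta,\gamma,\gamma)$ on the six positions at the left, and carry them across the braid. Each $\sigma_i$ acts on the labels in positions $i,i+1$ by
$$(\xi,\eta)\mapsto(\xi\eta\xi,\ \xi).$$
Labellings correspond bijectively to the triples $(\alpha,\beta,\gamma)$ for which the two labels at each right cusp agree.

If $\xi$ and $\eta$ are not disjoint, then $\sigma_i^3$ fixes $(\xi,\eta)$. This is clear when $\xi=\eta$. Otherwise, with $\zeta=\xi\eta\xi$, the orbit is
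$$(\xi,\eta)\mapsto(\zeta,\xi)\mapsto(\eta,\zeta)\mapsto(\xi,\eta).$$

Write $A,B,C$ for the three transpositions of $S_3$. We carry two choices of labels across the initial word $e\,s\,e^2$.

| | Labels in $S_4$ | Labels in $S_3$ |
|---|---|---|
| at the left | $(12),(12),(23),(23),(24),(24)$ | $A,A,A,A,B,B$ |
| after $e$ | $(12),(13),(12),(34),(23),(24)$ | $A,A,A,C,A,B$ |
| after $es$ | $(12),(13),(12),(34),(23),(24)$ | $A,A,C,B,A,B$ |
| after $ese^2$ | $(12),(12),(23),(23),(24),(24)$ | $A,C,B,A,C,B$ |

The rest of the braid is a product of copies of $s$ and $e^3=\sigma_2^3\sigma_4^3$.

Both $s$ and $e^3$ fix the last $S_4$-tuple, so its labels agree at the right cusps. Since $(12),(23),(24)$ generate $S_4$, this is a surjective $S_4$-labelling of $K_n$.

In $S_3$, the braid $e^3$ fixes every tuple of transpositions, and $s$ does not touch the first two positions. So the top right cusp receives the different labels $A$ and $C$. Thus at least one of the $27$ triples fails, and $K_n$ has fewer than $27$ $S_3$-labellings. By Lemma 3, $K_n$ is prime. ∎

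## 5. Proof of Theorem 1

For $k\ge2$, take $K_{k-1}$.

For $k=1$, take the four-strand plat closure of $\sigma_2^3$. This is a trefoil, hence prime, with Maslov potential $(2,1,1,0)$. Send its last crossing to $1$ and all other generators to $0$. As in Section 3, all crossings have zero differential and $\varepsilon(w_{13})=\varepsilon(w_{24})=1$ at the right end, so this is an augmentation. There are three generators of degree $0$, two of degree $1$, and no others. Duality and the Euler characteristic force every Chekanov polynomial to be $2+t$.

For $k=0$, take the four-strand plat closure of $\sigma_1^2\sigma_2^3$, with the same Maslov potential. It is again a trefoil, since two smooth Reidemeister I moves remove $\sigma_1^2$. Its first crossing has differential $w_{12}=1$, so it has no augmentation. ∎

**Remark.** As in [MS], "prime" refers to the smooth knot type. One can also ask that every decomposition as a Legendrian connected sum have the standard Legendrian unknot as a summand. Every other Legendrian unknot is a stabilization [EF], so this holds for any smoothly prime knot that is not a stabilization. Stabilizations have no augmentations [Ch], so our examples with $k\ge1$ are prime in this sense too. For $k=0$ one can instead use, as [MS] does, a left-handed trefoil of maximal Thurston–Bennequin number. It is not a stabilization and has rotation number $\pm1$, whereas a knot with a graded augmentation has rotation number $0$ [Sa1].
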